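\documentclass[amsmath,amssymb]{revtex4}

\begin{document}
\title{Fractional Langevin equation from a damped anharmonic network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle whose slow bath is a network of damped beads joined by uniformly convex anharmonic bonds. The graph, masses, friction constants and bond potentials may all be irregular. We prove that whenever the exact memory kernel decays, its Laplace transform is asymptotically equal to that of the harmonic bath with the same equilibrium covariance. The constants in the error bound are independent of the size and geometry of the network, and the anharmonicity need not be weak. The low-frequency criterion for a fractional Langevin equation, known for damped harmonic baths, thereby becomes a necessary and sufficient condition for anharmonic ones. It gives the exact amplitude and implies convergence to fractional Brownian motion.
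\end{abstract}

\maketitle

The momentum $P$ of a particle in equilibrium with its surroundings obeys a generalized Langevin equation~\cite{Mori},
\begin{equation}
\dot P(t)=-\int_0^t K(t-\tau)P(\tau)\,d\tau+F(t),
\label{GLE}
\end{equation}
whose kernel is fixed by requiring that the noise $F(t)$ be uncorrelated with $P(0)$. One speaks of a fractional Langevin equation (FLE) when the kernel has a tail $K_0t^{-\alpha}$ with $0<\alpha<1$. We shall use this condition in its Laplace form,
\begin{equation}
\tilde K(s)\simeq K_0\,\Gamma(1-\alpha)\,s^{\alpha-1},\qquad s\to0,
\label{FLE}
\end{equation}
where $\simeq$ means that the ratio tends to one. With Gaussian noise, the FLE leads at long times to fractional Brownian motion with Hurst index $\alpha/2$~\cite{Lutz}.

Plyukhin~\cite{Plyukhin} showed that such kernels arise when the slow oscillators of a bath are themselves damped by a fast environment. If their spectral function behaves as $\omega^\beta$ at low frequencies, with $-1<\beta<1$, then $\alpha=(1+\beta)/2$. Guff and Rocco~\cite{Guff} reached the borderline tail $1/t$ with frequency-dependent damping, and subdiffusion and memory in bead-spring networks were analyzed in~\cite{McKinley,Shinkai,Ando}. All of these derivations require linear forces.

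The forces in a macromolecule are not linear. A common remedy is to replace it by the harmonic network with the same equilibrium covariance, as in the optimized Rouse--Zimm and quasi-harmonic approximations~\cite{Bixon,Karplus}. This reproduces the initial decay of correlations~\cite{Rzehak}, but drops a memory term that could matter at long times. For a single file of particles, Lizana {\it et al.}~\cite{Lizana} argued from local equilibrium that a harmonic replacement gives the correct FLE, and suggested an extension to networks. Rigorous linearization theorems exist for translation-invariant systems, notably the gradient model on $\mathbb Z^d$~\cite{NS,GOS,OT,AD}. They rely on spatial averaging, and we know of no such theorem for a general network.

In this paper we prove that, for the motion of a tagged bead, the harmonic replacement is asymptotically exact on every network whose kernel decays. This follows from one inequality, Eq.~(\ref{main}) below, which assumes no symmetry, regularity of the graph, or weak nonlinearity. We then show that the criterion of~\cite{Plyukhin}, in integrated form and applied to the quasi-harmonic modes, is necessary and sufficient for (\ref{FLE}). We also prove that the motion becomes Gaussian, which is automatic only for a linear bath.

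Take a finite connected graph with a bead of mass $m_x$, coordinate $q_x\in\mathbb R$ and momentum $p_x=m_xv_x$ at each vertex $x$. The particle is the bead $x=0$, and we write $M=m_0$, $P=p_0$ and $Q(t)=q_0(t)-q_0(0)$. The potential energy is $U=\sum_eV_e(\nabla_eq)$, where $\nabla_eq=q_{x'}-q_x$ for a bond $e=(x,x')$. With $k_BT=1$ and $\partial_x=\partial/\partial q_x$, the equations of motion are
\begin{equation}
\dot p_x=-\partial_xU-\gamma_xv_x+\xi_x,\qquad
\langle\xi_x(t)\xi_{x'}(t')\rangle=2\gamma_x\delta_{xx'}\delta(t-t'),
\end{equation}
with Gaussian noises and $\gamma_x>0$. Put $t_*=\max_xm_x/\gamma_x$. We assume that the potentials are smooth and that, for some stiffnesses $c_e>0$,
\begin{equation}
c_e\le V_e''\le\Lambda c_e,\qquad |V_e'''|\le\kappa\,c_e^{3/2}.
\label{cond}
\end{equation}
The unit of length is chosen so that $c_e\ge1$ on every anharmonic bond. The numbers $\Lambda\ge1$ and $\kappa$ are arbitrary, and $B$ will denote constants that depend on them alone. The model of~\cite{Plyukhin} is the star graph with harmonic bonds, except that we also damp the tagged bead.

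The system is in equilibrium. Configurations are taken modulo a common translation, so that $e^{-U}$ is normalizable and linear functions $f\cdot q$ have $\sum_xf_x=0$. We shift the coordinates so that $\langle\nabla_eq\rangle=0$. Define the Laplacian $\Delta$ and the quasi-harmonic stiffness $H$ as the symmetric matrices that annihilate constants and satisfy
\begin{equation}
h\cdot\Delta h=\sum_ec_e(\nabla_eh)^2,\qquad f\cdot H^{-1}f=\langle(f\cdot q)^2\rangle .
\end{equation}
We shall often use the Brascamp--Lieb inequality~\cite{BL}: for a density $e^{-\mathcal U}$ whose Hessian satisfies $\mathcal U''\ge\mathcal A$ with a constant matrix $\mathcal A>0$, one has ${\rm Var}\,g\le\langle\partial g\cdot\mathcal A^{-1}\partial g\rangle$. It gives $H\ge\Delta$. Integration by parts gives $\langle(f\cdot q)\,\partial U\rangle=f=\langle(f\cdot q)Hq\rangle$, so $Hq$ is the least-squares linear fit to $\partial U$. Hence $h\cdot Hh\le\langle(h\cdot\partial U)^2\rangle=\langle h\cdot U''h\rangle$, and
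\begin{equation}
\Delta\le H\le\Lambda\Delta .
\label{compare}
\end{equation}

It is convenient to work with the compliance
\begin{equation}
\chi(s)=\frac s2\int_0^\infty e^{-st}\langle Q^2(t)\rangle\,dt
=\frac1s\int_0^\infty e^{-st}\langle v_0(t)v_0(0)\rangle\,dt
=\frac1{Ms\,[s+\tilde K(s)]}.
\label{chi}
\end{equation}
Let $Z$ be the diagonal matrix with entries $z_x=s\gamma_x+s^2m_x$, and let ${\bf e}_x$ be the unit vector at $x$. Put
\begin{equation}
u=(H+Z)^{-1}{\bf e}_0,\qquad \chi_{\rm h}=u_0,\qquad G=(\Delta+Z)^{-1}.
\end{equation}
Then $\chi_{\rm h}$ is the compliance of the harmonic network with stiffness $H$, whose kernel we call $K_{\rm h}$. By (\ref{compare}), $\chi_{\rm h}\le G_{00}\le\Lambda\chi_{\rm h}$. Our main result is that, for every such network and every $s>0$,
\begin{equation}
0\le\frac{\tilde K(s)-\tilde K_{\rm h}(s)}{s+\tilde K(s)}
=1-\frac{\chi(s)}{\chi_{\rm h}(s)}
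\le B\left[\chi_{\rm h}(s)^{-\theta}+s\,t_*\right],
\qquad \theta=\frac1{72\Lambda}.
\label{main}
\end{equation}

The proof has five steps. The first reduces the error to a static quantity. The second and third show that a slow deformation of a graph cannot concentrate on one bond. The fourth deduces that conditional averages at a coarse resolution are nearly linear, and the fifth combines these facts.

In the first step we express the error through the nonlinear part of the force,
\begin{equation}
\Phi=u\cdot(\partial U-Hq).
\end{equation}
It is orthogonal to all affine functions of $q$, and $\langle\Phi^2\rangle\le\Lambda\,u\cdot\Delta u\le\Lambda\chi_{\rm h}$. The generator of the dynamics is
\[
\mathcal L=\sum_x(v_x\partial_x-\partial_xU\,\partial_{p_x})+\mathcal S,\qquad
\mathcal S=\sum_x\gamma_x(\partial_{p_x}^2-v_x\partial_{p_x}),
\]
and we set $\mathcal R=(s-\mathcal L)^{-1}$. By time reversal, $\langle f\,\mathcal Rg\rangle=\pm\langle g\,\mathcal Rf\rangle$, according as $f$ and $g$ have equal or opposite parity in $p$. Direct calculation gives
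\begin{equation}
(s-\mathcal L)\Psi=v_0/s+\Phi,\qquad \Psi=u\cdot p-s^{-1}Hu\cdot q .
\label{Psi}
\end{equation}
Apply $\mathcal R$ and average against $v_0$ and against $\Phi$. This yields $\chi=\chi_{\rm h}-\langle v_0\mathcal R\Phi\rangle$ and $\langle\Phi\,\mathcal Rv_0\rangle=-s\langle\Phi\,\mathcal R\Phi\rangle$. Therefore
\begin{equation}
\chi_{\rm h}-\chi=s\langle\Phi\,\mathcal R\Phi\rangle\ge0 .
\label{gap}
\end{equation}

To remove the momenta, introduce $\mathcal L_Z=\sum_xz_x^{-1}(\partial_x^2-\partial_xU\,\partial_x)$ and its form $\mathcal E(g)=\langle\partial g\cdot Z^{-1}\partial g\rangle$. For a smooth, compactly supported $\varphi(q)$, let $\Phi_\varphi=(1-\mathcal L_Z)\varphi$. Then
\[
(s-\mathcal L)\left(p\cdot Z^{-1}\partial\varphi+\varphi/s\right)=\Phi_\varphi-\Xi,\qquad
\Xi=\sum_{x,x'}(p_xv_{x'}-\delta_{xx'})\,z_x^{-1}\partial_x\partial_{x'}\varphi .
\]
The function $\Xi$ is even in $p$ and orthogonal to functions of $q$. The same two averages, now against $\Phi_\varphi$ and $\Xi$, give
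\[
s\langle\Phi_\varphi\mathcal R\Phi_\varphi\rangle=\langle\Phi_\varphi\varphi\rangle+s\langle\Xi\,\mathcal R\Xi\rangle .
\]
Since $\mathcal S$ is the symmetric part of $\mathcal L$, the Cauchy--Schwarz inequality gives the standard bound $\langle\Xi\,\mathcal R\Xi\rangle\le\langle\Xi(s-\mathcal S)^{-1}\Xi\rangle$~\cite{KLO}. Put $r_x=s+\gamma_x/m_x$ and $S_{xx'}=(z_xz_{x'})^{-1/2}\partial_x\partial_{x'}\varphi$. Each $p_xv_{x'}-\delta_{xx'}$ is an eigenfunction of $s-\mathcal S$ with eigenvalue $r_x+r_{x'}-s\ge(r_x+r_{x'})/2$. Gaussian averaging over $p$ then gives
\[
\langle\Xi(s-\mathcal S)^{-1}\Xi\rangle
=\sum_{x,x'}\frac{(r_x+r_{x'})^2\langle S_{xx'}^2\rangle}{2r_xr_{x'}(r_x+r_{x'}-s)}
\le2t_*\sum_{x,x'}\langle S_{xx'}^2\rangle\le2t_*\langle\Phi_\varphi^2\rangle .
\]
The last inequality uses Bochner's identity $\langle(\mathcal L_Z\varphi)^2\rangle=\sum\langle S_{xx'}^2\rangle+\langle Z^{-1}\partial\varphi\cdot U''Z^{-1}\partial\varphi\rangle$ and the convexity of $U$. The functions $\Phi_\varphi$ are dense in $L^2$, because $\mathcal L_Z$ is essentially self-adjoint on such $\varphi$~\cite{BGL}. Letting $\Phi_\varphi\to\Phi$, we find
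\begin{equation}
\chi_{\rm h}-\chi\le\epsilon^2+2\Lambda s\,t_*\chi_{\rm h},\qquad
\epsilon^2=\langle\Phi(1-\mathcal L_Z)^{-1}\Phi\rangle=\sup_{g(q)}\frac{\langle\Phi g\rangle^2}{\langle g^2\rangle+\mathcal E(g)} .
\label{static}
\end{equation}
It remains to show that $\epsilon^2\le B\chi_{\rm h}^{1-\theta}$.

The second step is an estimate valid on any finite connected graph with stiffnesses $c_e$ and a marked vertex $o$. It combines the Hardy inequality generated by a superharmonic function~\cite{KPP} with a perturbation argument of Meyers type~\cite{Meyers}; weights built from potentials were used in a related way in~\cite{MV}. For functions with $h_o=0$, let $(Dh)_e=\sqrt{c_e}\,\nabla_eh$, and let $\Pi$ be the orthogonal projection of bond fields onto the range of $D$. Let $w>0$ be superharmonic, $(\Delta w)_x\ge0$, at all $x\ne o$. Interpolate $w$ linearly along each bond, regarded as a unit interval, and define
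\begin{equation}
W_e=\int_ew^\sigma,\qquad |J|_W^2=\sum_eW_eJ_e^2,\qquad |\sigma|\le\delta\equiv\frac1{12\Lambda}.
\end{equation}
We claim that
\begin{equation}
|\Pi J|_W\le\Big(1+\frac1{2\Lambda}\Big)|J|_W .
\label{weighted}
\end{equation}

To see this, write $\Pi J=Dh$, interpolate $h$ linearly, and put $j=J_e/\sqrt{c_e}$ on the bond $e$. Let $\int$ stand for $\sum_ec_e\int_e$, and a prime for the derivative along a bond. Every continuous, piecewise smooth $\zeta$ vanishing at $o$ satisfies $\int(j-h')\zeta'=0$, and also $\int w'\zeta'\ge0$ if $\zeta\ge0$. Set $I^2=\int w^\sigma(hw'/w)^2$. The choice $\zeta=w^{\sigma-1}h^2$ in the second relation gives $(1-\sigma)I\le2|Dh|_W$. The choice $\zeta=w^\sigma h$ in the first gives
\[
|Dh|_W^2\le|J|_W|Dh|_W+|\sigma|\,(|J|_W+|Dh|_W)\,I .
\]
Since $2|\sigma|/(1-\sigma)\le1/(4\Lambda+1)$, these two bounds imply (\ref{weighted}).

Now let $a(t)$ be any diagonal matrix with $1\le a_e(t)\le\Lambda$, and let $J(0)$ lie in the range of $\Pi$. Writing $-\Pi aJ=-\Lambda J+\Pi(\Lambda-a)J$ and using (\ref{weighted}), we obtain
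\begin{equation}
\dot J=-\Pi a(t)J\quad\Longrightarrow\quad |J(t)|_W\le e^{-t/2}|J(0)|_W .
\label{flow}
\end{equation}
This includes the unweighted case $w=1$. The transpose of the propagator is of the same type, with $a$ read backwards in time.

In the third step we apply this to the bead network, whose gradient and projection we denote by $D_0$ and $\Pi_0$. Measure the slowness of a deformation $\phi$ by
\begin{equation}
[\phi]^2=\phi\cdot\Delta\phi+\Delta\phi\cdot Z^{-1}\Delta\phi .
\end{equation}
Let $e$ be a bond with $c_e\ge1$, let $x$ be either of its ends, and let ${\bf 1}_e$ be the unit field on $e$. If $J(t)$ solves $\dot J=-\Pi_0aJ$ with $J(0)=\Pi_0{\bf 1}_e$, we claim that
\begin{equation}
|J(t)\cdot D_0\phi|\le B\,e^{-t/2}\,[\phi]\,(1+G_{xx})^{-\delta/4}.
\label{deloc}
\end{equation}

For $R=G_{xx}\le1$ this follows from (\ref{flow}) with $w=1$. For $R>1$, normalize $\phi_x=0$ and $[\phi]=1$, and put $\ell=R^{1/4}$ and $\zeta=G{\bf e}_x/R$. The maximum principle gives $0\le\zeta\le1=\zeta_x$, and $\zeta\cdot(\Delta+Z)\zeta=1/R$. Let $A$ be the set of vertices where $|\phi|>\ell$ or $\zeta<1/2$.

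Consider first the bonds that touch $A$, if there are any. The function $\max(|\phi|/\ell,\,2-2\zeta)$ vanishes at $x$, is at least $1$ on $A$, and has $\Delta$-energy at most $5/\ell^2$. By the Dirichlet principle, the effective conductance between $x$ and $A$ is at most $5/\ell^2$. Let $\psi$ be the voltage equal to $0$ at $x$ and $1$ on $A$. It is superharmonic away from $x$. The current through $e$ cannot exceed the total current, so $\psi\le5/\ell^2$ on $e$. Take $o=x$, $w=1+\ell^2\psi$ and $\sigma=\delta$. Then $W_e\le2$, while $W\ge\ell^{2\delta}/2$ on the bonds touching $A$. By (\ref{weighted}) and (\ref{flow}), these bonds contribute at most $Be^{-t/2}\ell^{-\delta}$ to (\ref{deloc}).

For the other bonds, let $\hat\phi$ be $\phi$ truncated at $\pm\ell$, and let a bar denote the average over the two ends of a bond. Summation by parts and the Cauchy--Schwarz inequality give
\[
\sum_bc_b\,\bar\zeta\,\nabla_b\phi\,\nabla_b\hat\phi
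=\Delta\phi\cdot(\zeta\hat\phi)-\sum_bc_b\,\bar{\hat\phi}\,\nabla_b\phi\,\nabla_b\zeta
\le\ell R^{-1/2},
\]
where $b$ runs over all bonds. Every term on the left is nonnegative, and on bonds not touching $A$ we have $\bar\zeta\ge1/2$ and $\hat\phi=\phi$. The restriction of $D_0\phi$ to these bonds therefore has squared norm at most $2R^{-1/4}$. They contribute at most $\sqrt2\,e^{-t/2}R^{-1/8}$, which proves (\ref{deloc}).

In the fourth step we observe the configuration through Gaussian noise, a device familiar from stochastic localization~\cite{Eldan}. Here $Z$ may be any positive diagonal matrix. Let $y=q-\eta$, where $\eta$ is an independent centered Gaussian vector with covariance $Z^{-1}$. Given $y$, the density of $\eta$ is proportional to
\begin{equation}
\exp[-U(y+\eta)-\eta\cdot Z\eta/2].
\label{posterior}
\end{equation}
Put $\mu_f(y)=\langle f\cdot\eta\,|\,y\rangle$. We claim that for every probability vector $f$,
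\begin{equation}
{\rm Var}\big(\mu_f-\langle\partial\mu_f\rangle\cdot y\big)\le B\,(f\cdot Gf)^{1-\delta/2},
\label{linear}
\end{equation}
where derivatives of $\mu_f$ are taken with respect to $y$.

The Brascamp--Lieb inequality for $q$ and for $\eta$ gives ${\rm Var}\,g(y)\le\langle\partial g\cdot(\Delta^{-1}+Z^{-1})\partial g\rangle$. The dual squared norm of a direction $\bar y$ is
\[
\min_\phi\{\phi\cdot\Delta\phi+(\phi-\bar y)\cdot Z(\phi-\bar y)\}=[GZ\bar y]^2 .
\]
Let $\partial^i$ denote derivatives along an orthonormal basis for this norm. Applying the inequality twice, in the spirit of second-order Poincar\'e inequalities~\cite{Chatterjee}, bounds the left side of (\ref{linear}) by $\sum_{i,j}\langle(\partial^i\partial^j\mu_f)^2\rangle$. We shall bound this sum at every $y$.

To do so, sample (\ref{posterior}) with the auxiliary dynamics
\begin{equation}
\dot\eta=-G\,[\partial U(y+\eta)+Z\eta]+\sqrt{2G}\;\xi',\qquad \eta(0)=-G\Delta y,
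\label{aux}
\end{equation}
where $\xi'$ is standard white noise. Enlarge the graph by a ground vertex $o$, joined to each bead by a harmonic bond of stiffness $z_x$. On the enlarged graph $D^TD=\Delta+Z$ and $\Pi=DGD^T$, and we regard $D_0h$ as vanishing on the new bonds. Along a trajectory put $a_e=V_e''/c_e$ and $b_e=V_e'''/c_e^{3/2}$, with $a_e=1$ and $b_e=0$ on the new bonds. By (\ref{flow}), two solutions driven by the same noise approach each other exponentially. The noise average of $f\cdot\eta(t)$ thus tends to $\mu_f(y)$.

Let $h$ be the derivative of $\eta(t)$ in a unit direction $\bar y$, and put $X=Dh+D_0\bar y$. Then
\[
\dot X=-\Pi aX,\qquad X(0)=(1-\Pi)D_0\bar y,\qquad |X(0)|=1 .
\]
The difference $X-X(0)$ lies in the range of $\Pi$ and is driven by $-\Pi(a-1)X(0)$, so (\ref{flow}) gives $|X(t)|\le2\Lambda$.

The restriction $X^0$ of $X$ to the original bonds is a gradient, and it starts from $D_0\phi$ with $\phi=GZ\bar y$ and $[\phi]=1$. The field $Y=\dot X+aX=(1-\Pi)aX$ satisfies $D^TY=0$ and $|Y|\le2\Lambda^2$. Define $\phi_t$ by $D_0\phi_t=\Pi_0Y^0$. The relation $D^TY=0$ says that $Z^{-1/2}\Delta\phi_t$ is, up to sign, the part of $Y$ on the new bonds. Consequently
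\[
\dot X^0=-\Pi_0aX^0+D_0\phi_t,\qquad [\phi_t]\le2\Lambda^2 .
\]
Duhamel's formula and (\ref{deloc}) now give $|X_e(t)|\le B(1+G_{xx})^{-\delta/4}$ for every anharmonic bond $e$ and either end $x$. This holds for every unit direction, and $X$ is linear in the direction. The fields $X^i$ belonging to the basis therefore satisfy
\begin{equation}
\sum_i(X_e^i)^2\le B(1+G_{xx})^{-\delta/2},
\label{rows}
\end{equation}
and the matrix $(X_e^i)$ has operator norm at most $2\Lambda$.

The second variation $X^{ij}=D\,\partial^i\partial^j\eta$ starts from zero and obeys $\dot X^{ij}=-\Pi aX^{ij}-\Pi(bX^iX^j)$, with products taken bond by bond. Since $f\cdot\partial^i\partial^j\eta=DGf\cdot X^{ij}$,
\begin{equation}
f\cdot\partial^i\partial^j\eta(t)=-\int_0^td\tau\sum_eJ_e\,b_e\,X_e^i(\tau)X_e^j(\tau),
\label{second}
\end{equation}
where $J$ is obtained from $DGf$ by a flow of type (\ref{flow}) of duration $t-\tau$.

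Choose $w=1+Gf$, with $w_o=1$, and $\sigma=-\delta/2$. This $w$ is superharmonic on the enlarged graph because $f\ge0$. Also $w_x\le1+G_{xx}$, because $G_{xx'}\le G_{xx}$ and $\sum f=1$. Taking for $x$ the end of $e$ where $w$ is larger, we see that (\ref{rows}) is at most $BW_e$. The Hilbert--Schmidt norm in $(i,j)$ of the integrand in (\ref{second}) is then at most
\[
2\Lambda\Big[\sum_eJ_e^2b_e^2\sum_i(X_e^i)^2\Big]^{1/2}\le B|J|_W\le Be^{-(t-\tau)/2}|DGf|_W .
\]
Summation by parts and Jensen's inequality give
\[
|DGf|_W^2=\int w^\sigma w'^2=\sum_xf_x\frac{w_x^{1+\sigma}-1}{1+\sigma}\le2(f\cdot Gf)^{1-\delta/2}.
\]
These bounds are uniform in $t$, $y$ and the noise. They survive averaging and the limit $t\to\infty$, which is locally uniform in $y$ because first derivatives are bounded. This proves (\ref{linear}).

In the fifth step we return to $z_x=s\gamma_x+s^2m_x$ and observe $q$ with noise covariance $(\nu Z)^{-1}$, where $\nu\ge1$. The Brascamp--Lieb inequality for the conditional law gives $\langle{\rm Var}(g|y)\rangle\le\mathcal E(g)/\nu$. Splitting $\langle\Phi g\rangle$ into the contributions of conditional means and conditional covariance, we obtain
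\begin{equation}
\epsilon^2\le\big\langle\langle\Phi|y\rangle^2\big\rangle+\Lambda\chi_{\rm h}/\nu .
\label{split}
\end{equation}
Integration by parts gives $\langle\partial U+\nu Z\eta\,|\,y\rangle=0$, whence
\begin{equation}
\langle\Phi|y\rangle=-Hu\cdot y-\mu_f(y),\qquad f={\bf e}_0+(\nu-1)Zu .
\label{filter}
\end{equation}
The left side is orthogonal to affine functions of $y$. Its $L^2$ norm therefore equals the distance $d_\nu(f)$ of $\mu_f$ from the affine functions. This distance is a seminorm in $f$, and $d_\nu(f)^2\le f\cdot(\nu Z)^{-1}f$.

To use (\ref{linear}), we approximate $Zu$ by a probability vector. Take $\nu=1$, let $\Sigma$ be the mean conditional covariance of $\eta$, and put $\rho=Z\Sigma{\bf e}_0$. Differentiation gives $\langle\partial\mu_{{\bf e}_0}\rangle=\rho-{\bf e}_0$, so $\sum_x\rho_x=1$ by translation invariance. The logarithm of (\ref{posterior}) has nonnegative mixed second derivatives, so $\rho\ge0$ by the FKG inequality~\cite{Preston}. Moreover $\Sigma\le G\le Z^{-1}$, which implies $\rho\cdot Z^{-1}\rho\le\Sigma_{00}\le G_{00}$. By (\ref{filter}),
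\[
\mu_{{\bf e}_0}-(\rho-{\bf e}_0)\cdot y=(Zu-\rho)\cdot y-\langle\Phi|y\rangle ,
\]
and the two terms on the right are uncorrelated. Keeping only the noise contribution to the variance of the first, we find from (\ref{linear}) that
\begin{equation}
(Zu-\rho)\cdot Z^{-1}(Zu-\rho)\le B\,G_{00}^{1-\delta/2}.
\label{rho}
\end{equation}

For general $\nu$, write $f=\nu\bar f+(\nu-1)(Zu-\rho)$ with $\bar f=[{\bf e}_0+(\nu-1)\rho]/\nu$. This is a probability vector, and convexity gives $\bar f\cdot(\Delta+\nu Z)^{-1}\bar f\le\bar f\cdot G\bar f\le G_{00}$. Use (\ref{linear}), with $\nu Z$ in place of $Z$, for the first term, and (\ref{rho}) for the second. The result is $d_\nu(f)^2\le B\nu^2G_{00}^{1-\delta/2}$. If $\chi_{\rm h}\ge1$, the choice $\nu=\chi_{\rm h}^{\delta/6}$ in (\ref{split}) yields
\begin{equation}
\epsilon^2\le B\chi_{\rm h}^{1-\theta}.
\label{eps}
\end{equation}
For $\chi_{\rm h}<1$ this already follows from $\epsilon^2\le\Lambda\chi_{\rm h}$. Together with (\ref{gap}) and (\ref{static}), it completes the proof of (\ref{main}).

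We turn to the statistics of the motion. Consider a sequence of networks with the same $\Lambda$ and $\kappa$, and times $t_n$, such that
\begin{equation}
\frac{t_*}{t_n}\to0,\qquad \chi_n\equiv\chi_{\rm h}(1/t_n)\to\infty,\qquad
\frac{\chi_{\rm h}(r/t_n)}{\chi_n}\to\Theta(r)\quad(r>0),\qquad\Theta(\infty)=0 .
\label{scaling}
\end{equation}
We show that $Q_n(t)=Q(t_nt)/\sqrt{\chi_n}$ converges, in finite-dimensional distributions and in second moments, to the centered Gaussian process $Q_\infty$ with stationary increments determined by
\begin{equation}
\frac r2\int_0^\infty e^{-rt}\langle Q_\infty^2(t)\rangle\,dt=\Theta(r).
\label{limit}
\end{equation}

Replacing $s$ by $rs$ changes $Z$, and hence $\chi_{\rm h}$, by a factor of at most $\max(r^2,r^{-2})$. Both (\ref{gap}) and $\epsilon^2$ are thus $o(\chi_n)$ at $s=r/t_n$. The spectral representation of $v_0$ and the inequality $2(1-\cos\omega t)/\omega^2\le5/(t^{-2}+\omega^2)$ give $\langle Q^2(t)\rangle\le5\chi_{\rm h}(1/t)$. It follows that $\langle Q_n^2(t)\rangle\le5\max(1,t^2)$ and, since $\Theta(\infty)=0$, that the $Q_n$ are asymptotically equicontinuous in mean square. The Laplace transforms of their variances converge by (\ref{main}), so the variances converge to the function defined by (\ref{limit}). Stationarity of the increments then fixes the covariances.

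For Gaussianity, apply It\^o's formula to $e^{-st}\Psi$ and use (\ref{Psi}):
\[
s\int_0^\infty e^{-st}Q\,dt=-Hu\cdot q(0)+s\,u\cdot p(0)+s\int_0^\infty e^{-st}u\cdot\xi\,dt-s\int_0^\infty e^{-st}\Phi\,dt .
\]
The last term has variance (\ref{gap}) and is negligible. The two middle terms are Gaussian and independent of $q(0)$. It remains to treat $Y_n=H\hat u\cdot q/\sqrt{\chi_n}$, where $\hat u=\sum_jl_ju_j$ is a finite combination of the vectors $u$ at $s=r_j/t_n$.

We may assume $\sum_jl_j=0$. Indeed, a compensating term at a large $r$ has an arbitrarily small variance, since $u\cdot Hu/\chi_n\le\Theta(r)+o(1)$. Then $H\hat u=-\sum_jl_jZ_ju_j$, and $u_j\cdot Z_ju_j=O(\chi_n)$ shows that $g=e^{i\omega Y_n}$ has $\mathcal E(g)=O(\omega^2)$ at each of these $s$. Now use $H\hat u\cdot q=\hat u\cdot\partial U-\sum_jl_j\Phi_j$. As in Stein's method~\cite{Stein}, integration by parts and the definition of $\epsilon$ give
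\[
\frac{d}{d\omega}\langle g\rangle=i\langle Y_ng\rangle=-\omega\langle Y_n^2\rangle\langle g\rangle+o(1),
\]
locally uniformly in $\omega$. Thus $Y_n$ is asymptotically Gaussian, and so is every finite combination of Laplace transforms of $Q_n$. Combinations of exponentials are dense in $L^1((1+t)\,dt)$. By equicontinuity they approximate any combination of the values $Q_n(t_j)$ in mean square, uniformly for large $n$. This proves the assertion.

Next we pass to an infinite bath. Let the networks grow with $\Lambda$, $\kappa$, $M$ and $\gamma_0$ fixed, and with $t_*$ and $\Delta_{00}$ bounded. Since $v_0$ has a fixed Maxwell distribution, the law of $Q$ and its second moments converge along a subsequence, and we may assume that $\chi_{\rm h}$ converges too. Inequality (\ref{main}) holds for any such limit. So does the Gaussian limit theorem, by choosing a large enough finite network for each $t_n$. If the kernel decays, in the sense that $s\tilde K(s)\to0$, then $\chi_{\rm h}\ge\chi\to\infty$. As $\tilde K_{\rm h}\ge\gamma_0/M$, we conclude that
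\begin{equation}
\tilde K(s)\simeq\tilde K_{\rm h}(s),\qquad s\to0 .
\label{equal}
\end{equation}
The same conclusion follows from $G_{00}\to\infty$, that is, from recurrence of the graph.

To compare with~\cite{Plyukhin}, take a uniform damping rate $\gamma_x/m_x=2\lambda$. Let $\omega_i$ be the frequencies of the mass-normalized modes of $H$ with the tagged bead held fixed, and let $g_i$ be their couplings to that bead. Translation invariance gives $H_{00}=\sum_ig_i^2/\omega_i^2$, and eliminating the modes yields
\begin{equation}
\tilde K_{\rm h}(s)=2\lambda+\int\frac{s+2\lambda}{s^2+2\lambda s+\omega^2}\,C(d\omega),\qquad
C=\frac1M\sum_i\frac{g_i^2}{\omega_i^2}\,\delta_{\omega_i}.
\label{spectral}
\end{equation}
Apart from the constant $2\lambda$, this is the damped-bath kernel of~\cite{Plyukhin}. The total mass of $C$ is bounded, so (\ref{spectral}) persists for the infinite bath, with $C$ a limit of these measures. Let $-1<\beta<1$, $C_0>0$, and
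\begin{equation}
\alpha=\frac{1+\beta}2,\qquad K_0=\frac12\,C_0\,(2\lambda)^\alpha\,\Gamma(\alpha).
\end{equation}
For the anharmonic bath the following three statements are then equivalent:

(a) $C([0,\omega])\simeq C_0\,\omega^{1+\beta}/(1+\beta)$ as $\omega\to0$;

(b) the exact kernel has the fractional form (\ref{FLE});

(c) $\langle Q^2(t)\rangle\simeq2\sin(\pi\alpha)\,t^\alpha/(\pi\alpha MK_0)$ as $t\to\infty$.

\noindent When they hold, the rescaled displacement converges to fractional Brownian motion with Hurst index $\alpha/2$.

To prove this, recall Karamata's theorem for Stieltjes transforms, obtained by applying the Tauberian theorems of~\cite{Feller} twice. For a finite positive measure $m$ and $0<\alpha<1$, one has $m([0,z])\simeq z^\alpha$ as $z\to0$ if and only if $\int m(dz')/(z+z')\simeq\Gamma(1+\alpha)\Gamma(1-\alpha)z^{\alpha-1}$. With $z'=\omega^2$, it shows that (a) is equivalent to (\ref{FLE}) for $\tilde K_{\rm h}$. Either (a) or (b) forces $\chi_{\rm h}\to\infty$, so they are equivalent by (\ref{equal}). Equation (\ref{chi}) shows that (c) implies (b). Finally, (b) gives (\ref{scaling}) with $\Theta(r)=r^{-\alpha}$ for every sequence $t_n\to\infty$. Then $\langle Q_\infty^2(t)\rangle=2t^\alpha/\Gamma(1+\alpha)$, which yields (c) and identifies the limit.

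As a first illustration, consider a tree. The bond extensions are independent, with densities proportional to $e^{-V_e}$. Hence $H$ is the Laplacian with stiffnesses $k_e=1/{\rm Var}(\nabla_eq)$, which are strictly smaller than $\langle V_e''\rangle$ on anharmonic bonds. For an infinite uniform chain, $\chi_{\rm h}=(z^2+4kz)^{-1/2}$ with $z=s\gamma+s^2m$, so $\langle Q^2(t)\rangle\simeq(4t/\pi k\gamma)^{1/2}$. This is the formula proposed in~\cite{Lizana}, proved here for potentials satisfying (\ref{cond}) at any level of damping.

Attaching a semi-infinite side chain to each bead gives a comb. Each side chain adds a term $\simeq(k\gamma s)^{1/2}$ to $z$, so for a backbone bead $\chi\simeq\frac12k^{-3/4}(\gamma s)^{-1/4}$. The anharmonic comb therefore has
\[
\alpha=\frac14,\qquad K_0=\frac{2k^{3/4}\gamma^{1/4}}{M\,\Gamma(3/4)},
\]
and its backbone beads perform fractional Brownian motion with Hurst index $1/8$ in the long-time limit.

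A network with loops on all scales is the Sierpi\'nski gasket. Take identical beads and $c_e=1$, and let the potentials vary arbitrarily from bond to bond within (\ref{cond}). The return probability of the random walk is of order $t^{-\ln3/\ln5}$~\cite{Jones}. Hence $G_{00}$ and $\chi_{\rm h}$ lie between constant multiples of $s^{-\alpha}$, with $\alpha=1-\ln3/\ln5$. A pure power law need not hold here. Nevertheless (\ref{equal}) is valid, and every sequence $t_n\to\infty$ has a subsequence satisfying (\ref{scaling}). Every scaling limit of the tagged bead is thus Gaussian and is determined by the equilibrium covariance.

In conclusion, the damped-bath mechanism for the FLE does not need a harmonic bath. For a uniformly convex network of any geometry, anharmonicity affects the leading long-time behavior of a decaying kernel only through the static matrix $H$. The proof has limits. It treats scalar displacements and bounded curvature, so hard cores, quartic growth and nonconvex bonds are not covered. It controls the kernel through its Laplace transform rather than pointwise in time, and we do not expect the exponent $\theta$ to be optimal.

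\end{document}
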